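\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,setspace,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}
\onehalfspacing

\begin{titlepage}
\begin{center}
\vspace*{25mm}
{\Large\textbf{Exceptional Points of Arbitrary Order in Holography and QCD}}
\vspace*{18mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct exceptional points (EPs) of arbitrarily high order in confining theories by using the Hamiltonian of $n$ coupled microrings with gain and loss as a quark mass matrix. First, we give a soft-wall model with a real bulk action and solve it exactly, including backreaction. Its metric stays real on both sides of the $\PT$ transition. At the transition, every vector meson level has an EP of order $n$ and every axial level has an EP of order $2n-1$, which is fifth order for a ternary system. We obtain the Ferrell-Glover-Tinkham sum rule and a Petermann factor in closed form. Next, we show that the order $2n-1$ persists in a general class of stable hard-wall backgrounds. Finally, we consider Hamiltonian lattice QCD with dynamical quarks, on any finite lattice and at any gauge coupling. For all but a discrete set of quark masses, we prove that baryons have EPs of order $N_c(n-1)+1$ and, for $n\ge3$, that mesons have EPs of order $2n-1$. These are the largest orders that the flavor multiplets allow. With three flavors the decuplet forms Jordan blocks of sizes $7$ and $3$, and the octets form blocks of sizes $5$ and $3$.
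\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Coupled optical resonators and quark flavors are both described by small matrices. In optics, gain and loss make this matrix non-Hermitian, and it can be tuned to an exceptional point (EP), where eigenvalues and eigenvectors coalesce. The order of an EP is the size of its largest Jordan block. Third order has been reached with three microrings \cite{Hodaei}. In this work we ask what happens to such a degeneracy when the modes are quarks, which interact strongly and appear only inside hadrons.

Ghodrati \cite{Ghodrati} proposed to associate the three rings with three flavor branes. In the resulting toy model, a complex $3\times3$ matrix is inserted into the radial equation on a fixed soft wall. The complex bulk parameters serve as calculational devices, and the EP is that of the inserted matrix. The Ferrell-Glover-Tinkham (FGT) sum rule and the Petermann factor are studied numerically. The relation to hadrons is presented there as an analogy, together with a second-order EP in a perturbed quantum mechanical model of the $\theta$-vacuum.

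Several other constructions are known in holography. Are\'an, Landsteiner and Salazar Landea \cite{ALS} introduced non-Hermitian sources for a charged scalar, and observed that the scalar does not backreact at the EP. In their model the geometry at the EP is the undeformed one, and at zero temperature the $\PT$-broken metrics are complex. The FGT sum rule for that model was checked in \cite{Xian}. Second-order EPs arise from Robin conditions on the BTZ black hole \cite{WangYang} and from a deformed dipole model \cite{WangHe}. Jordan blocks of any size occur in the duals of logarithmic conformal theories \cite{Bergshoeff}, where the bulk kinetic terms are indefinite.

On the gauge theory side, Arifi and Suzuki \cite{Arifi} found second-order hadronic EPs in an effective Lagrangian and in a quark model with an imaginary magnetic field. They pointed out that finding hadronic EPs in lattice QCD is an open challenge, with a sign problem in their setting. EPs of a deformed 't~Hooft model were studied in \cite{Liu}. Jin, Ren, Yang and Yu \cite{Jin} found second-order EPs in Yang-Mills theory continued in $N_c$, and asked whether higher orders exist in fundamental field theories. For non-interacting subsystems, it is known that EPs of orders $n_1$ and $n_2$ combine into one of order $n_1+n_2-1$ \cite{WiersigChen,Shiralieva}. That argument needs a Hamiltonian that is a sum over the subsystems, so it does not apply to confined quarks.

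Here we leave all interactions Hermitian and put the photonic Hamiltonian into the quark mass matrix. We show that confinement does not destroy the EP, and that binding raises its order. To our knowledge, these are the first EPs of arbitrary order established in a backreacted confining background or in QCD with dynamical quarks. They are listed in table \ref{tab}.

\begin{table}[ht]
\centering
\caption{Orders of the exceptional points for $n$ rings or flavors.}\label{tab}
\begin{tabular}{l|l|l}
\textbf{States} & \textbf{Order} & \textbf{Blocks for $n=N_c=3$}\\ \hline
Microring modes (input) & $n$ & $3$\\
Vector mesons, soft wall & $n$ & $3,2,2,1,1$\\
Axial mesons, soft or hard wall & $2n-1$ & $5,3,1$\\
Adjoint mesons, lattice QCD ($n\ge3$) & $2n-1$ & $5,3$\\
Flavor-symmetric baryons, lattice QCD & $N_c(n-1)+1$ & $7,3$
\end{tabular}
\end{table}

In section \ref{sec:setup}, we describe the photonic chain and prove an algebraic lemma. In section \ref{sec:soft}, we build and solve the soft-wall model. Then, in section \ref{sec:hard}, we treat general geometries with an end-wall. These two sections concern classical bottom-up gravity. Section \ref{sec:qcd} uses no holography and deals with QCD on a finite lattice. We close with a summary and the limits of our results.

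\section{Photonic setup and higher-order exceptional points}\label{sec:setup}

Let $J_x,J_y,J_z$ be the spin matrices of dimension $n\ge2$. A $\PT$-symmetric chain of $n$ rings is described by
\begin{equation}\label{chain}
M=m+tJ_x+i\gamma J_z ,\qquad m,t>0,\quad \gamma\ge0 .
\end{equation}
Its eigenvalues are $m+\mu\sqrt{t^2-\gamma^2}$, with $\mu=-\frac{n-1}{2},\dots,\frac{n-1}{2}$ \cite{Graefe}. For $n=3$ this is the ternary matrix of \cite{Hodaei,Ghodrati}, with $\kappa_{12}=\kappa_{23}=t/\sqrt2$ and $\kappa_{13}=0$. We will need
\begin{equation}\label{trM2}
\Tr M^2=nm^2+\tfrac1{12}n(n^2-1)(t^2-\gamma^2),
\end{equation}
which is real for all $\gamma$.

At $\gamma=t$ we have $M=m+N$, where $N$ is a single nilpotent Jordan block. From now on, ``at the EP'' refers to any matrix of this form. After a similarity transformation we can take $N=J_+$, which raises the weight $J_3$ by one.

For a representation of $su(2)$, we call the \emph{spin type} the Jordan form of $J_+$. It has one block of size $2j+1$ for each multiplet of spin $j$. Mesons are labeled by matrices $B\in\gl(n)$, which contain the spins $0,1,\dots,n-1$. We write $M_LB=MB$ and $M_RB=BM$. The raising operator on $\gl(n)$ is $N_L-N_R$, while a mass term will produce
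\begin{equation}
Y=N_L+N_R .
\end{equation}
The matrix $\Theta=\operatorname{diag}(1,-1,1,\dots)$ anticommutes with $N$. So the unitary map $B\mapsto B\Theta$ preserves weights and conjugates $N_L-N_R$ into $Y$. Therefore $Y$ is the raising operator of a second unitary $su(2)$ with the same $J_3$, and its Jordan blocks have sizes
\begin{equation}\label{type}
2n-1,\ 2n-3,\ \dots,\ 3,\ 1 .
\end{equation}

The next lemma shows when this structure survives interactions. The linear algebra in part (c) is the familiar characterization of the weight filtration of a nilpotent operator \cite{Deligne}.

\medskip\noindent\textbf{Lemma.} \emph{Let a Hilbert space carry a unitary representation of $su(2)$ with bounded spins. Let $H_0$ be self-adjoint, have compact resolvent, and commute with $su(2)$. Let $H=H_0+V$, where $V=\sum_{p\ge1}V_p$ and $V_p$ is bounded and raises the weight by the integer $p$. Let $\cE=\bigoplus_s\cE_s$ be an eigenspace of $H_0$, decomposed into weights, with eigenvalue $E$, projector $P$ and largest spin $j$. Put $T_1=PV_1P$. Then:}
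\begin{enumerate}
\item[(a)] \emph{$H$ and $H_0$ have the same spectrum and the same algebraic multiplicities.}
\item[(b)] \emph{The Jordan blocks of $H$ at $E$ have size at most $2j+1$. This size occurs if and only if $T_1^{2j}\ne0$.}
\item[(c)] \emph{If $T_1^{2s}:\cE_{-s}\to\cE_s$ is bijective for every $s>0$, the Jordan form of $H$ at $E$ is the spin type of $\cE$.}
\end{enumerate}

\noindent\emph{Proof.} Let $R=(H_0-\zeta)^{-1}$. The operator $VR$ raises the weight, so it is nilpotent, and $(H-\zeta)^{-1}=R\sum_k(-VR)^k$ is a finite sum. Integrating around $E$, the spectral projector of $H$ is $\Pi=P+(\text{terms that raise the weight})$. The difference $\Pi-P$ is nilpotent and of finite rank. Hence $\Tr\Pi=\Tr P$, which gives (a).

Since $P\Pi P$ is invertible on $\cE$, the map $\Pi$ sends $\cE$ isomorphically onto the generalized eigenspace of $H$. Define $T$ on $\cE$ by $(H-E)\Pi u=\Pi Tu$. Applying $P$ and using $P(H-E)=PV$, we get
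\begin{equation}
T=(P\Pi P)^{-1}PV\Pi P=T_1+(\text{terms that raise the weight by at least two}).
\end{equation}
Thus $T^{2j+1}=0$ and $T^{2j}=T_1^{2j}$, which gives (b).

For (c), put $r_p=\dim\cE_{<-p/2}+\dim\cE_{\ge p/2}$. Since $T^p$ maps $\cE_{\ge-p/2}$ into $\cE_{\ge p/2}$, its rank is at most $r_p$. By hypothesis, $T_1^p$ is injective on each weight below $-p/2$ and maps onto each weight from $p/2$ upward. So its rank is $r_p$. Now $\epsilon^{-1}\epsilon^{J_3}T\epsilon^{-J_3}\to T_1$ as $\epsilon\to0$, and a rank cannot increase in a limit. Hence $T^p$ has rank exactly $r_p$. The operator $J_+$ satisfies the same hypothesis, so its powers have the same ranks, and these ranks determine the Jordan form. \hfill$\square$

\section{Holographic confining model of coupled resonators}\label{sec:soft}

We use the fields of AdS/QCD \cite{EKSS}, namely $U(n)\times U(n)$ gauge fields $L_a,R_a$ and a bifundamental scalar $X$ with conjugate $\bar X$. The covariant derivatives are $DX=dX-iLX+iXR$ and $D\bar X=d\bar X-iR\bar X+i\bar XL$. With $y=\Tr\bar XX$ and mostly plus signature, we take
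\begin{equation}\label{action}
S=\int d^5x\sqrt{-g}\left[\mathcal R-Z(y)\Tr D_a\bar XD^aX-U(y)-\frac{f(y)}{4g_5^2}\Tr\left(F_L^2+F_R^2\right)\right],
\end{equation}
\begin{equation}
Z=1+\frac y{27},\qquad U=-e^{y/9}\left(12+\frac{5y}3+\frac{y^2}9\right),\qquad f=e^{-y/9}.
\end{equation}
For $\bar X=X^\dagger$ the action is real and its kinetic terms are positive. Since $U=-12-3y+\dots$, the field $X$ is dual to an operator of dimension three.

As in \cite{ALS}, non-Hermiticity enters only through the boundary condition, with $X$ and $\bar X$ treated as independent fields. We require both $X/z$ and $\bar X/z$ to approach $M$ at the boundary $z=0$. This corresponds to the deformation $\bar qMq$.

\subsection{The backreacted geometry}

Let $M$ be any complex matrix with $\Tr M^2$ real and positive. We claim that
\begin{equation}\label{bg}
\begin{gathered}
ds^2=e^{2A}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad A=-\ln z-\tfrac13\kappa^2z^2,\\
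X=\bar X=zM,\qquad L=R=0,\qquad \kappa^2=\tfrac16\Tr M^2,
\end{gathered}
\end{equation}
is an exact solution. A soft wall supported by a scalar linear in $z$ was first found by Batell and Gherghetta \cite{BG}, using two real fields.

The gauge currents vanish because $X=\bar X$ commutes with $X'$. We have $y=6\kappa^2z^2$. The Einstein equations are $\mathcal R_{ab}=Z\Tr\partial_{(a}\bar X\partial_{b)}X+\frac13g_{ab}U$, and together with the scalar equation they reduce to
\begin{align}
3(A'^2-A'')&=6\kappa^2Z,\label{e1}\\
-3(A''+3A'^2)&=e^{2A}U,\label{e2}\\
e^{-3A}(e^{3A}Z)'-6\kappa^2z\,Z_y&=z\,e^{2A}U_y .\label{e3}
\end{align}
Both sides of \eqref{e1} equal $6\kappa^2+\frac43\kappa^4z^2$. Both sides of \eqref{e2} equal $-12z^{-2}-10\kappa^2-4\kappa^4z^2$. Both sides of \eqref{e3} equal $-3z^{-1}-\frac{22}9\kappa^2z-\frac49\kappa^4z^3$. This proves the claim.

By \eqref{trM2}, the solution exists in the unbroken phase, at the EP, and in the broken phase up to $\gamma^2=t^2+12m^2/(n^2-1)$. In all of this range the metric is real. It also satisfies the null energy condition, since \eqref{e1} is positive.

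\subsection{The meson spectra}

Consider transverse fluctuations of $\mathcal V=(L+R)/2$ and $\mathcal A=(L-R)/2$. Lorentz symmetry separates them from the scalars. Their mixing with the metric is proportional to the background currents, which vanish. At quadratic order,
\begin{equation}\label{massterm}
\Tr D_\mu\bar XD^\mu X=z^2\Tr\left(\mathcal V_\mu[M,[M,\mathcal V^\mu]]+\mathcal A_\mu\{M,\{M,\mathcal A^\mu\}\}\right).
\end{equation}
We therefore define the following operators on $\gl(n)$:
\begin{equation}
W=g_5^2(M_L-M_R)^2\quad\text{(vector)},\qquad W=g_5^2(M_L+M_R)^2\quad\text{(axial)} .
\end{equation}
On the background, $fe^A=e^{-\kappa^2z^2}/z$ and $z^2e^{2A}=f$. So the profile $B(z)$ of a mode with squared mass $q^2$ obeys
\begin{equation}\label{radial}
-ze^{\kappa^2z^2}\left(\frac{e^{-\kappa^2z^2}}zB'\right)'+\left(1+\frac29\kappa^2z^2\right)WB=q^2B .
\end{equation}
For $W=0$ this is the soft-wall equation of \cite{KKSS}. The coupling matrix now follows from the action, and it depends on $z$.

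Setting $B=\sqrt z\,e^{\kappa^2z^2/2}\chi$, we get $h\chi=q^2\chi$, with
\begin{equation}
h=-\partial_z^2+\frac3{4z^2}+\Omega^2z^2+W,\qquad \Omega=\Omega(W)=\kappa\sqrt{\kappa^2+\tfrac29W}.
\end{equation}
We assume $\operatorname{Re}(\kappa^2+\frac29w)>0$ for every eigenvalue $w$ of $W$. This holds at the EP and on both sides of it. In a basis where $W$ is triangular, $h$ is triangular, with radial oscillators on the diagonal. Its eigenvalues, counted with algebraic multiplicity, are therefore $\lambda_k(w)$, where
\begin{equation}\label{spec}
\lambda_k(w)=4(k+1)\,\Omega(w)+w,\qquad k=0,1,2,\dots
\end{equation}
Here $w$ runs over the $n^2$ values $g_5^2(m_i\mp m_j)^2$, and $m_i$ are the eigenvalues of $M$.

To find the Jordan structure, note that all functions of $W$ commute. The Laguerre equation thus gives the operator identity
\begin{equation}\label{intertwine}
h\,\chi_k(z)=\chi_k(z)\,\lambda_k(W),\qquad \chi_k(z)=z^{3/2}e^{-\Omega z^2/2}L_k^1(\Omega z^2).
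\end{equation}
The map $u\mapsto\chi_k(z)u$ on $\gl(n)$ is injective, because $\chi_k\simeq(k+1)z^{3/2}$ near $z=0$. At the EP, $W$ has a single eigenvalue $w_0\ge0$, so each level has multiplicity $n^2$. The image of this map is then the whole generalized eigenspace, and $h$ acts on it as $\lambda_k(W)$. Since
\begin{equation}
\lambda_k'(w_0)=1+\frac{4(k+1)\kappa^2}{9\,\Omega(w_0)}>0,
\end{equation}
the operator $\lambda_k(W)$ has the same Jordan blocks as $W$.

In the axial channel, $W-w_0=g_5^2Y(4m+Y)$, and $4m+Y$ is invertible. So the blocks are those of $Y$. In the vector channel, $W=g_5^2(N_L-N_R)^2$, and squaring splits a block of size $2j+1$ into blocks of sizes $j+1$ and $j$. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{The model \eqref{action} has the exact solution \eqref{bg}, with the spectrum \eqref{spec}. At the EP, for every $n\ge2$ and at every radial level $k$, the Jordan blocks have sizes}
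\begin{equation}
\boxed{\ \text{axial: }\ 2n-1,\,2n-3,\,\dots,\,1;\qquad\text{vector: }\ n,\,n-1,\,n-1,\,\dots,\,1,\,1.\ }
\end{equation}
\medskip

For three rings, the vector tower reproduces the photonic third-order EP at each level, while the axial tower consists of fifth-order EPs.

\subsection{Ferrell-Glover-Tinkham sum rule}

The solution of \eqref{radial} with $B(0)=1$ that is normalizable at large $z$ is
\begin{equation}
B=e^{(\kappa^2-\Omega)z^2/2}\,\Gamma(1+a)\,\mathsf U(a,0,\Omega z^2),\qquad a=\frac{W-q^2}{4\Omega},
\end{equation}
where $\mathsf U$ is Tricomi's function. At small $x$, we have $\Gamma(1+a)\mathsf U(a,0,x)=1+ax[\ln x+\psi(1+a)+2\gamma_E-1]+\dots$, with $\psi$ the digamma function. Up to an overall constant, the current correlator is the boundary value of $-B'/z$. We remove its local divergence $\frac12(q^2-W)(\ln\Lambda^2z^2+2\gamma_E)$ and obtain
\begin{equation}\label{G}
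G(q^2)=\Omega-\kappa^2+\frac{q^2-W}2\left[\psi(1+a)+\ln\frac\Omega{\Lambda^2}\right].
\end{equation}
Its singular part at level $k$ is $-8(k+1)\Omega^2(\lambda_k(W)-q^2)^{-1}$. At the EP this is a pole of order $n$ in the vector channel and of order $2n-1$ in the axial channel. The Jordan blocks are therefore visible in the boundary response.

The conductivity is $\sigma=iG(\omega^2)/\omega$. For real spectra, the integral of its dissipative part over positive frequencies, up to and including the first $\ell$ levels, is $\frac\pi2S_\ell$, where
\begin{equation}
S_\ell=G(0)+\sum_{k=0}^{\ell-1}\frac{8(k+1)\Omega^2}{\lambda_k(W)} .
\end{equation}
The first term is the weight at zero frequency. The same sum of residues defines the weight at the EP and in the broken phase, provided that no $\lambda_k$ vanishes. The recurrence for $\psi$ gives
\begin{equation}
S_\ell=(2\ell+1)\Omega-\kappa^2-\frac W2\left[\psi\Big(\ell+1+\frac W{4\Omega}\Big)+\ln\frac\Omega{\Lambda^2}\right].
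\end{equation}
We place the cutoff midway between two levels, at $s=(4\ell+2)\Omega+W$. Using $\psi(x+\frac12)=\ln x+O(x^{-2})$, we find
\begin{equation}\label{FGT}
S_\ell=\frac{s-W}2-\frac W2\ln\frac s{4\Lambda^2}-\frac16\Tr M^2+O(\ell^{-2}).
\end{equation}
The first two terms are the weight below $s$ of the correlator in pure AdS, which is $\frac12(q^2-W)\ln[(W-q^2)/4\Lambda^2]$. So the total weight differs from its ultraviolet value only by a polynomial in the sources. This matrix identity is the FGT sum rule of the model, and it has the same form in both phases and at the EP.

\subsection{Phase rigidity and Petermann factor}

For $\gamma<t$, put $\tanh\beta=\gamma/t$. Then $M=e^{-\beta J_y}(m+\sqrt{t^2-\gamma^2}\,J_x)e^{\beta J_y}$. Let $|e\rangle$ be the top eigenvector of $J_x$. The corresponding right and left eigenvectors of $M$ are $r=e^{-\beta J_y}|e\rangle$ and $l=e^{\beta J_y}|e\rangle$, with $l^\dagger r=1$. Since $|e\rangle$ is a product of $n-1$ spin-$\frac12$ states, we have $\|r\|^2=\|l\|^2=\cosh^{n-1}\beta$.

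The heaviest axial mode of each level has flavor part $rl^\dagger$, and its dual mode has flavor part $lr^\dagger$. They share the same real radial profile. In the $L^2$ norm of $\chi$, the Petermann factor $K$ and the phase rigidity $K^{-1/2}$ are thus
\begin{equation}
K=\|r\|^4\|l\|^4=\left(1-\frac{\gamma^2}{t^2}\right)^{-2(n-1)},\qquad K^{-1/2}=\left(1-\frac{\gamma^2}{t^2}\right)^{n-1}.
\end{equation}
The meson's Petermann factor is exactly the square of that of the photonic mode.

\section{Exceptional points and the confining end-wall}\label{sec:hard}

We now show that the order $2n-1$ does not depend on solvability. Consider a hard wall at $z=z_0$, an arbitrary metric-dilaton action $S_0[g,\Phi]$, and the flavor action
\begin{equation}\label{hardaction}
-\int\!\sqrt{-g}\,\Tr\Big[Z(\Phi)D_a\bar XD^aX+U(\Phi,\bar XX)+\frac{f(\Phi)}{4g_5^2}(F_L^2+F_R^2)\Big]-\int_{z_0}\!\sqrt{-g_4}\,\Tr U_w(\bar XX).
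\end{equation}
Here $Z,f>0$, and $U,U_w$ are real polynomials in $\bar XX$. The gauge fields obey Neumann conditions at the wall.

Suppose that the Hermitian theory has a backreacted solution with warp factor $A(z)$, $L=R=0$ and $X=\bar X=v(z)\one$, where $v>0$. It may break chiral symmetry spontaneously as well as explicitly. Define $p=Ze^{3A}$, $F(z,x)=\frac12e^{5A}\partial_xU(\Phi,x^2)$ and $F_w(x)=\frac12e^{4A(z_0)}\partial_xU_w(x^2)$. Then
\begin{equation}\label{veq}
-(pv')'+F(z,v)=0,\qquad pv'+F_w(v)=0\ \text{ at }z_0 .
\end{equation}
We make two assumptions.
\begin{enumerate}
\item[(i)] The solution is asymptotically AdS. As $z\to0$, the quantities $ze^A$, $Z$, $f$ and $v/(mz)$ tend to $1$, and $z^5F_x(z,v)$ tends to $-3$, all at a power rate. The coefficients of $U$ stay bounded.
\item[(ii)] The non-singlet scalar mesons are stable. That is, for every nonzero $\phi=O(z^3)$ of finite energy,
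\begin{equation}
\mathcal Q[\phi]=\int_0^{z_0}\left(p\phi'^2+F_x(z,v)\phi^2\right)dz+F_w'(v)\,\phi(z_0)^2>0 .
\end{equation}
\end{enumerate}

At the EP we look for a solution in the same metric and dilaton, of the form
\begin{equation}
X=\bar X=\cX=v+\sum_{k=1}^{n-1}v_k(z)N^k .
\end{equation}
The trace of any polynomial in $\cX$ and $\cX'$ does not depend on the $v_k$, because $\Tr N^k=0$. So the Einstein and dilaton equations, and their conditions at the wall, are unchanged. The gauge currents vanish as before. It remains to solve \eqref{veq} for $\cX$.

By (i), the operator $\mathcal J=-\partial_zp\,\partial_z+F_x$ annihilates two functions $\phi_1\simeq z$ and $\phi_3\simeq z^3$. The function $\phi_3$ does not satisfy the linearized wall condition, since otherwise $\mathcal Q[\phi_3]=0$. We can therefore always meet a wall condition by adding a multiple of $\phi_3$.

At order $N$, this gives $v_1=\phi_1+c\,\phi_3$. At order $N^k$ with $k\ge2$, the equation is $\mathcal Jv_k=s_k$, where $s_k$ is $e^{5A}$ times terms at least cubic in $v,v_1,\dots,v_{k-1}$. Thus $s_k=O(z^{-2})$. By variation of constants, a solution is a constant multiple of
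\begin{equation}
\phi_1\int_0^z\phi_3s_k+\phi_3\int_z^{z_0}\phi_1s_k=O(z^3\ln z),
\end{equation}
and we adjust the wall condition with $\phi_3$. The recursion stops at $k=n-1$ and gives an exact solution with $\cX/z\to m+N$.

Stability also implies that $v_1>0$. If $v_1$ vanished at some $z_1<z_0$, the function equal to $v_1$ for $z>z_1$ and to zero elsewhere would have $\mathcal Q=0$. If it vanished at $z_0$, the wall condition would force $v_1\equiv0$.

As in \eqref{massterm}, the transverse axial modes are governed by
\begin{equation}
-\frac1b\,\partial_zb\,\partial_z+\rho\,(\cX_L+\cX_R)^2,\qquad b=fe^A,\quad \rho=\frac{g_5^2Ze^{2A}}f,
\end{equation}
acting on $L^2(b\,dz)\otimes\gl(n)$. We expand
\begin{equation}
(\cX_L+\cX_R)^2=4v^2+4vv_1Y+(\text{terms that raise the weight by at least two}).
\end{equation}
All coefficients are bounded after multiplication by $\rho=O(z^{-2})$, so the Lemma applies. The unperturbed radial problem has simple eigenvalues, with normalized real modes $B_k$. At level $k$ we have $\cE\cong\gl(n)$ and
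\begin{equation}
T_1=\sigma_kY,\qquad \sigma_k=4\int_0^{z_0}b\,\rho\,v\,v_1B_k^2\,dz>0 .
\end{equation}
Since $Y$ is an $su(2)$ raising operator, part (c) of the Lemma gives the following.

\medskip\noindent\textbf{Theorem 2.} \emph{Under (i) and (ii), the model \eqref{hardaction} has an exact solution at the EP with the metric, dilaton and axial masses of the Hermitian solution. Every axial level has the Jordan blocks \eqref{type}, and so is an EP of order $2n-1$.}
\medskip

In \cite{Ghodrati}, the end-wall was proposed as the dual of the EP. In the present class of models, the wall makes the spectrum discrete, but the geometry is the same with and without $N$. The EP is carried entirely by the nilpotent part of the flavor field.

\section{Exceptional points and quark bound states in QCD}\label{sec:qcd}

We now take $SU(N_c)$ gauge theory with $N_c\ge3$ and $n$ flavors of Wilson quarks. The spatial lattice is finite and contains at least one plaquette. On gauge-invariant states, the Hamiltonian is
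\begin{equation}
H(M)=H_g+H_{\rm hop}+V(M),\qquad V(M)=\sum\left(b^\dagger Mb+d^\dagger M^Td\right).
\end{equation}
Here $H_g$ is the Kogut-Susskind gauge Hamiltonian \cite{KS} at any coupling. It is bounded below and has compact resolvent. The operator $H_{\rm hop}$ is the Wilson-Dirac Hamiltonian at zero bare mass, including pair creation. It is bounded, Hermitian and flavor symmetric. The term $V(M)$ is $\sum_x\bar qMq$ up to a constant, written with on-site quark and antiquark operators $b,d$. The sum runs over sites, spin and color.

The flavor charges are $Q(C)=\sum(b^\dagger Cb-d^\dagger C^Td)$, and $[Q(C),V(M)]=V([C,M])$. The bounded operator $e^{Q(C)}$ therefore implements any similarity transformation of $M$. For $\gamma<t$, the chain \eqref{chain} gives a Hamiltonian similar to ordinary QCD with masses $m+\mu\sqrt{t^2-\gamma^2}$, which is diagonalizable. At the EP we may take $N=J_+$, and then
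\begin{equation}
H(M)=H_0(m)+V(N),\qquad H_0(m)=H_g+H_{\rm hop}+m\cN,
\end{equation}
where $\cN=V(\one)$ counts quarks plus antiquarks.

The Lemma applies, with the $su(2)$ generated by $Q(J_i)$. So all energies at the EP are those of flavor-symmetric QCD. The remaining task is to control $T_1=PV(N)P$, which depends on the strong dynamics. We will do this for heavy quarks and then continue analytically in $m$.

\subsection{Valence branches}

The operators $H_0(m)$ form a self-adjoint analytic family with a fixed domain and compact resolvent. By a theorem of Rellich and Kato \cite[Theorem VII.3.9]{Kato}, their eigenvalues and a complete set of eigenvectors can be chosen real analytic for all real $m$.

We work at fixed baryon number $n_B$. We merge identical eigenvalue functions into one \emph{branch}, with energy $E(m)$, space $\cE(m)$ and projector $P(m)$. Its flavor content does not depend on $m$, and the Hellmann-Feynman theorem gives
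\begin{equation}\label{HF}
P\cN P=E'(m)P .
\end{equation}
The slopes are bounded by $\|\cN\|$, so on a bounded interval only finitely many branches can meet a given one. Hence each branch crosses others only at a discrete set of masses. Away from that set, $\cE(m)$ is the full eigenspace.

We call a branch a \emph{valence branch} if $E(m)-\nu m$ stays bounded as $m\to\infty$, in one of two cases:
\begin{itemize}
\item baryons, with $n_B\ge1$ and $\nu=N_cn_B$;
\item mesons, with $n_B=0$ and $\nu=2$, where the branch must contain the flavor adjoint.
\end{itemize}

Such branches exist. Fix a flavor representation that occurs at $\cN=\nu$, taking the adjoint for mesons. In this sector $\cN\ge\nu$. Its subspace with $\cN=\nu$ is infinite-dimensional, since we can multiply by functions of Wilson loops. Using trial states from this subspace, the $\ell$-th eigenvalue of $H_0-\nu m$ is bounded by a constant $c_\ell$ for all $m$. By \eqref{HF}, $E-\nu m$ is non-decreasing on each branch. So the number of states below $c_\ell$ is finite, non-increasing in $m$ and at least $\ell$, and it eventually becomes constant. It follows that the lowest $\ell$ states at large $m$ lie on valence branches. As $\ell$ is arbitrary, there are infinitely many of them.

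Next, let $\Psi$ be a unit vector on a valence branch. Let $\Pi_<$, $\Pi_0$ and $\Pi_>$ project onto $\cN<\nu$, $\cN=\nu$ and $\cN>\nu$. Since $H_g$ commutes with $\cN$,
\begin{equation}
(H_g+m\cN-E)\,\Pi_>\Psi=-\Pi_>H_{\rm hop}\Psi .
\end{equation}
The operator on the left is at least $m-O(1)$ on the range of $\Pi_>$. Thus $\|\Pi_>\Psi\|=O(1/m)$.

For baryons, $\Pi_<=0$. For mesons, $\Pi_<$ projects onto pure glue states, which could mix with flavor singlets on the same branch. However, the branch contains adjoint vectors, so \eqref{HF} gives $E'\ge2$. The same equation then gives $\langle\Psi|\cN-2|\Psi\rangle\ge0$ for every $\Psi$ on the branch. Therefore $2\|\Pi_<\Psi\|^2\le\|\cN\|\,\|\Pi_>\Psi\|^2$.

In both cases $\|(1-\Pi_0)\Psi\|=O(1/m)$, uniformly in $\Psi$. For large $m$, the polar decomposition of $\Pi_0$ on $\cE(m)$ is thus a flavor-equivariant unitary map onto $\cE'=\Pi_0\cE(m)$, which moves unit vectors by $O(1/m)$. Under this identification,
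\begin{equation}\label{approx}
T_1=T'+O(1/m),
\end{equation}
where $T'$ is the compression of $V(N)$ to $\cE'$.

It is now enough to show that $T'^{\,2s}:\cE'_{-s}\to\cE'_s$ has an inverse bounded uniformly in $m$. Then $T_1^{2s}$ is bijective between these weights for large $m$. In analytic bases its determinant is a real analytic function of $m$ that is not identically zero. It can therefore vanish only on a discrete set.

\subsection{Baryons}

For $n_B\ge1$, the states with $\cN=\nu$ contain no antiquarks. On them $V(N)=Q(N)$, which is the raising operator of $su(2)$ and preserves $\cE'$. Each map $Q(N)^{2s}:\cE'_{-s}\to\cE'_s$ has an inverse of norm at most one. So part (c) of the Lemma holds outside a discrete set of masses, whatever the flavor content of the branch.

The largest weight available to $\nu$ quarks is $\nu(n-1)/2$, and it belongs to the totally symmetric flavor representation. This representation does occur if the lattice has at least $n_B$ sites. To see this, place on each of $n_B$ sites a color singlet of $N_c$ quarks, all with the first flavor and the same spin.

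\subsection{Mesons}

For mesons, the space with $\cN=2$ is $\gl(n)\otimes\mathcal W$, where $\mathcal W$ describes positions, spins and glue. On it, $V(N)=Y\otimes1$. Flavor symmetry gives
\begin{equation}
\cE'=(\mathfrak{sl}(n)\otimes\mathcal W_1)\oplus(\one\otimes\mathcal W_0),\qquad \mathcal W_1\ne0 .
\end{equation}
Here $Y$ does not preserve $\cE'$, because it mixes the adjoint with the singlet. This matters only at weight zero.

Let $\pi$ be the orthogonal projector of $\gl(n)$ onto the identity matrix. Let $C$ be the compression to $\mathcal W_1$ of the projector onto $\mathcal W_0$, so that $0\le C\le1$. On weight $-s$, with $s\ge1$, we have
\begin{equation}
T'^{\,2s}=Y^s\left[(1-\pi)\otimes1+\pi\otimes C\right]Y^s .
\end{equation}
After diagonalizing $C$, this is a direct sum of maps
\begin{equation}\label{mesonmap}
Y^s(1-c\,\pi)Y^s:\ \gl(n)_{-s}\to\gl(n)_s,\qquad 0\le c\le1 .
\end{equation}

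Suppose that \eqref{mesonmap} annihilates $u$, and put $x=Y^su$. With respect to the second $su(2)$ of section \ref{sec:setup}, $x$ contains only spins $\ge s$. The vector $(1-c\pi)x$ has weight zero and is annihilated by $Y^s$, so it contains only spins $<s$. The two are orthogonal, which gives $\|x\|^2=c\|\pi x\|^2$. So $x$ is a multiple of the identity matrix. This forces $x=0$ in two cases.
\begin{itemize}
\item Let $s=n-1$ and $n\ge3$. Then $u$ is a multiple of the lower left matrix unit. The binomial theorem shows that $x$ is a multiple of the diagonal matrix with entries $\binom{n-1}{i}$, $i=0,\dots,n-1$. These entries are not all equal.
\item Let $n$ be odd and $s\ge1$. Then $x=NB+BN$ for some $B$, so $\Tr\Theta x=0$. On the other hand, $\Tr\Theta=1$.
\end{itemize}
Since $Y^s$ is injective on weight $-s$, we get $u=0$. In these cases \eqref{mesonmap} is invertible for all $c\in[0,1]$, and by compactness its inverse is uniformly bounded. The first case gives part (b) of the Lemma, and the second gives part (c). Together with the result for baryons, this proves the following.

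\medskip\noindent\textbf{Theorem 3.} \emph{Fix the lattice, the gauge coupling and a valence branch. For all $m$ outside a discrete set, and in particular for all large $m$, the Hamiltonian $H(m+N)$ has the following Jordan form at $E(m)$.}
\begin{enumerate}
\item[(1)] \emph{On a baryon branch it is the spin type of the flavor representation. If the lattice has at least $n_B$ sites, infinitely many branches with baryon number $n_B$ have an EP of order}
\begin{equation}
\boxed{\ N_c\,n_B\,(n-1)+1 .\ }
\end{equation}
\item[(2)] \emph{On a meson branch with $n\ge3$, the EP has order $2n-1$. For odd $n$, each adjoint multiplet gives blocks of sizes $2n-1,2n-3,\dots,3$.}
\end{enumerate}
\emph{These orders are the largest possible for the flavor representations involved.}
\medskip

For $n=N_c=3$, the decuplet contains the spins $3$ and $1$, and an octet contains the spins $2$ and $1$. This gives the last two rows of table \ref{tab}. The third-order EP of three microrings thus becomes a seventh-order EP of the decuplet. Even at fixed $n$ the order is unbounded, since it grows with the baryon number. Part (2) excludes $n=2$, where \eqref{mesonmap} vanishes for $c=1$. This is the familiar absence of a pion mass splitting at first order in $m_u-m_d$.

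\subsection{Mass splittings and Euclidean correlators}

For a level consisting of a single symmetric multiplet, there is a simple test at any given mass. The adjoint appears only once in the product of this representation with its dual. The Wigner-Eckart theorem therefore gives $PV(C)P=\sigma\,Q(C)$ for every traceless $C$. Taking $C$ diagonal shows that $\sigma$ is the slope in the equal-spacing rule of ordinary QCD. Taking $C=N$ and using the Lemma, the decuplet has blocks of sizes $7$ and $3$ whenever $\sigma\ne0$. Its Euclidean evolution then contains the term $\tau^6e^{-E\tau}$.

These EPs also bring no new sign problem. For a flavor-blind lattice Dirac operator $\mathcal D$ with an additive mass term,
\begin{equation}
\det(\mathcal D+m+N)=\det(\mathcal D+m)^n,\qquad (\mathcal D+m+N)^{-1}=\sum_{k=0}^{n-1}(-N)^k(\mathcal D+m)^{-k-1},
\end{equation}
where $\mathcal D+m$ on the right acts on one flavor. The first identity is the counterpart of the unchanged geometry in Theorem 2. The second shows that correlators at the EP can be measured on ordinary flavor-symmetric ensembles, with finitely many extra inversions. They are derivatives with respect to valence masses, as in partially quenched QCD, where multiple poles are also known to occur \cite{BernardGolterman}. Here no ghost quarks are needed.

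\section{Conclusion}

In this work, we used the Hamiltonian of $n$ microrings as a quark mass matrix and determined how its exceptional point appears in the hadron spectrum. We solved a backreacted soft-wall model across the $\PT$ transition and found EPs of orders $n$ and $2n-1$ at every level, together with an exact sum rule and Petermann factor. We then showed that stability of the scalar channel guarantees the order $2n-1$ in a general class of hard-wall models. Finally, we proved that lattice QCD with dynamical quarks has mesonic and baryonic EPs of the largest order that flavor symmetry allows.

The results have several limits. The soft-wall model is a bottom-up construction in which the quark mass also sets the confinement scale. Theorem 3 holds on each finite lattice, and we have not taken the continuum or infinite-volume limit. We have not located its discrete set of excluded masses. We also have not shown that a valence branch remains the lowest state of its channel when the quarks are light.

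Natural next steps are to measure the $\tau^6$ term on existing three-flavor ensembles, and to extend Theorem 2 to quasinormal modes at finite temperature, where the positivity of $\sigma_k$ is no longer available.

\end{document}
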